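\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Que}[Thm]{Question}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\CC{{\mathbf C}}
\def\cA{{\mathcal A}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\fS{{\mathfrak S}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{On the homology of groups of polytope exchange transformations}
\author{Claude}
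\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational homology of the group of polytope exchange transformations in dimension $d$ is freely generated by the higher translational scissors congruence groups $K_m(\RR^d)$. We consider all invariants of these groups obtained by evaluating a polynomial cocycle on a face. They include the Hadwiger invariants and the SAF homomorphism, and they are complete for $d\le 2$. We prove that they are incomplete for all $d\ge 3$ and $m\ge 3$, by constructing nonzero classes all of whose $2$-dimensional faces vanish. In dimension $3$ we identify the common kernel, and show that it disappears over fields of algebraic numbers. We also show that a combinatorial refinement of the generation of rectangle exchanges by restricted shuffles fails in dimension $8$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

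A {\bf polytope exchange transformation} of the cube $[0,1]^d$ cuts it into finitely many polytopes and reassembles them by translations. Up to null sets, such transformations form a group $\Pol_d$. For $d=1$ this is the group of interval exchanges. In general it contains the group $\Rec_d$ of rectangle exchanges.

Sah proved that the SAF homomorphism identifies the abelianization of $\Pol_1$ with $\Lambda^2_\QQ\RR$ (see \cite{Arnoux}). Cornulier and Lacourte \cite{CL} obtained a complete invariant of the same kind for the abelianization of $\Rec_d$. These results are the degree one case of a more general problem. Let $\Pt(\RR^d)$ be the abelian group generated by $d$-dimensional polytopes, modulo cutting, and put
\[K_m(\RR^d)=H_m(\RR^d;\Pt(\RR^d))\otimes\QQ,\]
where the discrete group $\RR^d$ acts by translations. By Malkiewich \cite{Mal}, these are the rational higher scissors congruence groups for translations. By Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS}, the homology $H_*(\Pol_d;\QQ)$ is the free graded-commutative algebra on $\bigoplus_{m\ge 1}K_m(\RR^d)$. The latter paper also computes the homology of $\Rec_d$, by a product formula which has no counterpart for arbitrary polytopes; see also \cite{Lemann}.

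For $m=0$, complete invariants are known. Jessen and Thorup \cite{JT} and Sah \cite{Sah} proved that a polytope is determined up to translational scissors congruence by its {\bf Hadwiger invariants}, which are signed volumes of its faces along flags of subspaces. Taking faces makes sense in every degree, and volume has higher analogues, such as the SAF homomorphism. One is thus led to ask whether faces and higher volumes determine a class in $K_m(\RR^d)$.

There are several possible notions of higher volume. We use a very wide one: a {\bf higher Hadwiger invariant} is any $\QQ$-polynomial cocycle evaluated on an iterated face (Definition \ref{d_had}). This is enough in the plane.

\begin{Prop}\label{p_plane}
For $d\le 2$ and every $m\ge 1$, higher Hadwiger invariants separate the elements of $K_m(\RR^d)$.
\end{Prop}

Our main result is that from dimension $3$ on, no choice of polynomial volumes gives a complete set of invariants.

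\begin{Thm}\label{t_main}
Let $d\ge 3$ and $m\ge 3$. Then $K_m(\RR^d)$ has a $\QQ$-subspace of continuum dimension on which every higher Hadwiger invariant vanishes. More precisely, all faces of dimension $\le 2$ of these classes are zero, and the homothety of integer ratio $t\ge 1$ multiplies them by $t^{m+2}$.
\end{Thm}

So already the third homology group of $\Pol_3$ has generators which are invisible to all these analogues of the SAF homomorphism.

In dimension $3$ the defect of completeness has a concrete description. Exterior powers are taken over $\QQ$. For a real vector space $U$, write
\[\Rel_q(U)=\Ker\Big(\bigoplus_{L}\Lambda^qL\to\Lambda^qU\Big),\]
where $L$ ranges over the real lines through the origin in $U$.

\begin{Thm}\label{t_three}
Let $m\ge 1$ and $q=m+2$. The common kernel of the higher Hadwiger invariants on $K_m(\RR^3)$ is isomorphic to
\[N_q=\Rel_q(\RR^3)\Big/\sum_{P\text{ plane}}\Rel_q(P).\]
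It has continuum dimension if $q\ge 5$. If $\RR$ is replaced with a field algebraic over $\QQ$, the corresponding quotient is zero for every $q$.
\end{Thm}

Let us describe the new invariant that detects these classes. Taylor expansion along derivations of $\RR$ turns an element of $\Rel_q(\RR^3)$ into a linear relation, with polynomial coefficients, among alternating polynomials of $q$ points in an affine space. The symmetric group $\fS_q$ acts on such relations. Modulo non-minimal relations, those coming from a plane only involve Young diagrams with at most two rows. The core of the proof (Theorem \ref{t_alt}) is to exhibit a minimal relation for each diagram with three rows that is not a hook. The smallest such diagram is $(2,2,1)$, which accounts for the bound $m\ge 3$.

The reduction to flags of subspaces follows Dupont's treatment of the case $m=0$ \cite{Dupont}. The ideal generated by alternating polynomials is the one studied by Haiman \cite{Haiman} for points in the plane; we use none of his results.

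We also answer a question on rectangle exchanges. In \cite[\S 6]{CL} it is proved that, for $d=2$, an element of $\Rec_d$ can be obtained by shuffling the pieces of any associated setwise $\QQ$-free partition, without further cutting. The case of larger $d$ is left open there. The answer follows quickly from Mackey's counterexample to Keller's conjecture \cite{Mackey}.

\begin{Prop}\label{p_jigsaw}
For every $d\ge 8$, there exist $f\in\Rec_d$ and a setwise $\QQ$-free partition $\cP$ associated with $f$, such that $f$ is not the product of any sequence of restricted shuffles on $\cP$.
\end{Prop}

We do not settle the questions of \cite{CL} about amenability and free subgroups, and our construction says nothing in degrees $m=1,2$. It also leaves the following open.

\begin{Que}
What is the structure of $N_q$ as a representation of $\GL_3(\RR)$?
\end{Que}

\begin{Que}
Our construction uses $m+3$ algebraically independent numbers. What is the least transcendence degree of a field over which $N_q$ is nonzero for some $q$?
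\end{Que}

\medskip

{\bf Outline.} Faces and invariants are defined in \S\ref{s_def}. In \S\ref{s_flag} we compute with flags, prove Proposition \ref{p_plane}, and reduce Theorem \ref{t_main} to the non-vanishing of $N_q$. The result on alternating polynomials occupies \S\ref{s_alt}. It is applied in \S\ref{s_proof}, where the algebraic case is also treated. Proposition \ref{p_jigsaw} is proved in \S\ref{s_jigsaw}.

\section{Precise main definitions}\label{s_def}

Let $U$ be a real vector space of dimension $e$. Subspaces, lines and planes are real and pass through the origin. Let $C_*(U)$ be the bar complex of the additive group $U$ with rational coefficients. Thus $C_j(U)$ has as basis the tuples $[v_1|\dots|v_j]$. A tuple is {\bf degenerate} if it does not span $U$ over $\RR$. Degenerate tuples span a subcomplex $C_*^{\deg}(U)$.

We use the following classical theorem \cite[Chapters 2--4]{Dupont}. The complex of tuples of points of $U$, modulo tuples lying in an affine hyperplane, has homology only in degree $e$; once $U$ is oriented, this homology is $\Pt(U)$. The terms of this complex are free modules over the translation group. Taking coinvariants gives
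\begin{equation}\label{e_K}
K_m(U)=H_{e+m}\big(C_*(U)/C_*^{\deg}(U)\big).
\end{equation}
We take \eqref{e_K} as the working definition; it makes sense over any field of characteristic zero.

Let $H\subset U$ be a hyperplane. The boundary of a relative cycle is a combination of degenerate tuples. Keeping those that span $H$ defines the {\bf face map} $\partial_H:K_m(U)\to K_m(H)$. For $m=0$ this is the signed sum of the facets parallel to $H$. A {\bf face} of $\xi\in K_m(U)$ is its image under a composition of face maps, possibly the empty one.

A function between $\QQ$-vector spaces is {\bf polynomial} if it is a finite sum of restrictions to the diagonal of $\QQ$-multilinear maps.

\begin{Def}\label{d_had}
A {\bf polynomial cocycle} on $U$ is a polynomial group cocycle $U^{e+m}\to\QQ$ vanishing on degenerate tuples. It defines a linear form on $K_m(U)$. A {\bf higher Hadwiger invariant} is a composition of face maps followed by such a linear form.
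\end{Def}

Say that $\xi\in K_m(U)$ has {\bf weight} $q$ if the homothety of ratio $t$ multiplies it by $t^q$, for all integers $t\ge 1$. Face maps preserve weights.

\begin{Lem}\label{l_weight}
Every polynomial cocycle on $U$ vanishes on classes of weight $<e+m$.
\end{Lem}

\begin{proof}
Polynomial functions on the $U^j$ that vanish on degenerate tuples form a cosimplicial vector space. By the normalization theorem, we can suppose that the cocycle vanishes whenever one of its $e+m$ arguments is zero. Its homogeneous components then have degree $\ge e+m$, and each of them is a polynomial cocycle. A homogeneous cocycle of degree $r$ vanishes on classes of weight $\ne r$.
\end{proof}

\section{Flags of subspaces}\label{s_flag}

\subsection{The flag complex}

Let $F$ be a functor from finite-dimensional real vector spaces to $\QQ$-vector spaces. For $V$ of dimension $d\ge 1$, define
\[D_k(F,V)=\bigoplus_{U_0\subsetneq\dots\subsetneq U_k=V}F(U_0).\]
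The differential is the alternating sum, over $0\le i<k$, of the maps deleting $U_i$; for $i=0$ one applies $F(U_0)\to F(U_1)$. Write $H_k(F,V)$ for the homology.

For a hyperplane $H$, define $\partial_H:D_k(F,V)\to D_{k-1}(F,H)$ as follows: it deletes $V$ from flags with $U_{k-1}=H$, and is zero on other flags. It commutes with the differentials.

\begin{Prop}\label{p_flag}
There is a natural decomposition
\[K_m(V)=\bigoplus_{q\ge 1}H_{d+m-q}(\Lambda^q,V),\]
in which the $q$-th summand has weight $q$ and face maps are given, up to sign, by the maps $\partial_H$. The summand with $q=d+m$ is separated by polynomial cocycles on $V$.
\end{Prop}

\begin{proof}
Consider the double complex $D_*(C_*,V)$. For fixed $j$, it is a direct sum indexed by the tuples of length $j$. The summand of a tuple spanning $W$ is the complex of flags with $W\subset U_0$. If $W\neq V$, it is contracted by inserting $W$ at the beginning of a flag. If $W=V$, it is $\QQ$ in degree $0$. So projection to $k=0$ is a quasi-isomorphism from the total complex onto $C_*(V)/C_*^{\deg}(V)$.

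For a total cycle, the bar boundary of the component with $k=0$ is, up to sign, the sum of the components with $k=1$. Only the flag $H\subsetneq V$ can contribute tuples spanning $H$. Hence the two definitions of $\partial_H$ agree up to sign.

The map $[v_1|\dots|v_j]\mapsto v_1\wedge\dots\wedge v_j$ is a natural quasi-isomorphism from $C_*(U)$ to $\Lambda^*U$ with zero differential. This gives the decomposition and the weights. The complex for $q=0$ is acyclic, being the case $W=0$ above.

Finally $H_0(\Lambda^{d+m},V)=\Lambda^{d+m}V/\sum_H\Lambda^{d+m}H$. Any linear form on this quotient, applied to $v_1\wedge\dots\wedge v_{d+m}$, is a polynomial cocycle.
\end{proof}

The common kernel of higher Hadwiger invariants is stable under homotheties, so it can be computed one weight at a time. Since $\Lambda^q0=0$, we have $D_k(\Lambda^q,V)=0$ for $k\ge d$. In degree $k=d-1$ there are thus no boundaries. The coefficient of a cycle at a complete flag starting with a line $L$ is one of its faces, lying in $\Lambda^{m+1}L=K_m(L)$. Hence $H_{d-1}$, like $H_0$, is separated by higher Hadwiger invariants. This proves Proposition \ref{p_plane}.

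\subsection{Dimension three}

Fix $q=m+2$, and let $F_q(U)\subset\Lambda^qU$ be the sum of the $\Lambda^qL$ over lines $L\subset U$. This is a subfunctor of $\Lambda^q$.

\begin{Lem}\label{l_three}
The common kernel of higher Hadwiger invariants on $K_m(\RR^3)$ is isomorphic to $N_q$. Each of its elements is represented by a cycle in $D_1(F_q,\RR^3)$.
\end{Lem}

\begin{proof}
By the above, the kernel lies in $H_1(\Lambda^q,\RR^3)$. A cycle has components $z_L\in\Lambda^qL$ and $z_P\in\Lambda^qP$, indexed by lines and planes, with total sum zero in $\Lambda^q\RR^3$.

Polynomial cocycles on $\RR^3$ vanish on it, by Lemma \ref{l_weight}. Its face along $P$ is the class of $z_P$ in $\Lambda^qP/F_q(P)$, and this quotient is separated by polynomial cocycles on $P$. So the class is in the kernel if and only if $z_P\in F_q(P)$ for all $P$.

In this case, subtracting a boundary makes all $z_P$ zero, and the cycle becomes an element of $\Rel_q(\RR^3)$. The boundary of a chain $(x_{L\subset P})$ has zero component at $P$ exactly when $(x_{L\subset P})_L\in\Rel_q(P)$. Hence the boundaries supported on lines form the subspace $\sum_P\Rel_q(P)$.
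\end{proof}

\subsection{Raising the dimension}

\begin{Lem}\label{l_raise}
Let $V=H\oplus L$, with $L$ a line and $H\ne 0$. There is an injective map $H_k(\Lambda^q,H)\to H_{k+1}(\Lambda^q,V)$ which sends classes with coefficients in $F_q$ to classes with coefficients in $F_q$.
\end{Lem}

\begin{proof}
Choose a nonzero linear map $\varphi:H\to L$. For $0\le j\le q+1$, put $g_j(v)=v+j\varphi(v)$ and $c_j=(-1)^j\binom{q+1}{j}$. For $U\subset H$ and $x\in\Lambda^qU$, the element $g_jx\in\Lambda^q(U+L)$ is a polynomial in $j$ of degree $\le q$. Therefore $\sum_jc_jg_jx=0$.

Let $\sigma_j$ send the flag $U_0\subsetneq\dots\subsetneq U_k=H$ with coefficient $x$ to
\[\sum_{i=0}^k(-1)^i\big(g_jU_0\subsetneq\dots\subsetneq g_jU_i\subsetneq U_i+L\subsetneq\dots\subsetneq U_k+L\big)\]
with coefficient $g_jx$. This is the usual prism operator, and flags not ending with $V$ are discarded in $D_*$. So, $\delta$ denoting the differential, $\delta\sigma_j+\sigma_j\delta$ sends our generator to the flag $(U_i+L)_i$ with coefficient $g_jx$. Consequently $\sigma=\sum_jc_j\sigma_j$ anticommutes with $\delta$. It preserves coefficients in $F_q$.

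The hyperplane $H$ does not contain $L$, and equals $g_jH$ only for $j=0$. So only the term $i=k$, $j=0$ contributes to $\partial_H\sigma$, and $\partial_H\sigma=(-1)^k\mathrm{id}$. Thus $\sigma$ is injective in homology.
\end{proof}

\begin{Prop}\label{p_reduce}
For all $d\ge 3$, the space $N_{m+2}$ embeds into $K_m(\RR^d)$. Its image consists of classes of weight $m+2$ whose faces of dimension $\le 2$ vanish, and on which all higher Hadwiger invariants vanish.
\end{Prop}

\begin{proof}
By Lemmas \ref{l_three} and \ref{l_raise}, $N_q$ embeds into $H_{d-2}(\Lambda^q,\RR^d)\subset K_m(\RR^d)$, and the image comes from $H_{d-2}(F_q,\RR^d)$. A face along a plane $P$ then comes from $H_0(F_q,P)=0$. Lower faces factor through planes. On a face of dimension $e\ge 3$, polynomial cocycles vanish by Lemma \ref{l_weight}, since $m+2<e+m$.
\end{proof}

\section{Relations among alternating polynomials}\label{s_alt}

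In this section all linear algebra is over $\RR$, and $q\ge 5$ is fixed.

\subsection{Statement}

Let $Y=(\RR^3)^{\otimes q}$; its dual $Y^*$ is the space of $q$-linear forms on $\RR^3$. The group $\fS_q$ acts on both. Let $\pi\in\RR[\fS_q]$ be the sum of the central idempotents of those Young diagrams that have three rows and are not hooks. By Schur--Weyl duality,
\begin{equation}\label{e_pi}
\pi Y\neq 0,\qquad \pi(P^{\otimes q})=0\quad\text{for every plane }P\subset\RR^3.
\end{equation}
For the first assertion, use the diagram $(q-3,2,1)$.

Consider variable points $x_1,\dots,x_q,y_1,\dots,y_q$ in $\RR^3\times\RR^{q-2}$, and write $x_i=(x_i',x_i'')$, $y_i=(y_i',y_i'')$. Polynomials are bigraded by their degrees in the primed and in the doubly primed coordinates. We use the following notation:
\begin{itemize}
\item $B$ is the ring of polynomials in $y$, and $\fm$ is the ideal of those without constant term;
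\item $\cA$ is the $B$-module of polynomials $G(x,y)$ that are alternating in $x_1,\dots,x_q$;
\item $\cI=\{G\in\cA:G(y,y)=0\}$.
\end{itemize}
The module $\cA$ is free. A basis is given by the determinants $\det(f_s(x_i))_{i,s}$, where $\{f_1,\dots,f_q\}$ ranges over sets of $q$ distinct monomials. So $\cI$ is the module of relations among alternating polynomials.

For a polynomial $f(u)$ on $\RR^3$, possibly depending on $y'$, let $\Delta_f$ be the $q\times q$ determinant whose $i$-th row is $(1,x_i'',f(x_i'))$. For $T\in Y^*$ put
\[p_T(u)=T(u-y_1',\dots,u-y_q'),\qquad G_T=\Delta_{p_T}.\]
The last column vanishes when $x=y$. So $G_T\in\cI$, and it has bidegree $(q,q-2)$.

\begin{Thm}\label{t_alt}
There is a linear map $\ell:\cA\to Y^*$ which vanishes on $\fm\cI$ and on all bidegrees other than $(q,q-2)$, and satisfies $\ell(G_T)=\pi T$ for all $T\in Y^*$.
\end{Thm}

\subsection{Two lemmas}

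Let $S=\RR[y']$. Let $Z_j$ be the set of polynomials $h(u_1,\dots,u_j)$ in $j$ points of $\RR^3$, with coefficients in $S$, which are alternating and vanish whenever each $u_r$ is replaced with one of the $y_i'$. Degrees are total degrees in $u$ and $y'$.

\begin{Lem}\label{l_degree}
For $j\ge 1$, $Z_j$ has no nonzero element of degree $<q$. The homogeneous elements of degree $q$ in $Z_1$ are the $p_T$, and $p_T$ determines $T$.
\end{Lem}

\begin{proof}
Suppose that a polynomial in $u$, $y'$ and possibly further variables vanishes for $u=y_i'$, for each $i$. Take $u$ and the $z_i=u-y_i'$ as coordinates. Then every monomial involves each $z_i$. So the polynomial is zero if its degree is $<q$, and is a multilinear form in $z_1,\dots,z_q$ if it is homogeneous of degree $q$.

For $h\in Z_j$ of degree $<q$, apply this to $u_1$, the other $u_r$ being specialized among the $y_i'$. We find that $h$ vanishes as soon as $u_2,\dots,u_j$ are specialized. Then apply it to $u_2$, and so on.
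\end{proof}

If $h\in Z_2$ is homogeneous of degree $q$, then $h(y_i',u)\in Z_1$. Hence
\[h(y_i',u)=p_{T_i(h)}(u)\]
for a unique $T_i(h)\in Y^*$.

\begin{Lem}\label{l_hook}
The element $\pi T_i(h)$ does not depend on $i$.
\end{Lem}

\begin{proof}
Write $T_i=T_i(h)$, and let $s_{ik}$ be the transposition of $i$ and $k$. When $y_i'=y_k'$ we have $h(y_i',u)=h(y_k',u)$. So the form $T_i-T_k$ vanishes when its $i$-th and $k$-th arguments are equal. That is,
\begin{equation}\label{e_anti}
s_{ik}(T_i-T_k)=-(T_i-T_k).
\end{equation}

Let $\mu$ be a diagram that is not a hook, and $W\subset Y^*$ its isotypic component, with an invariant inner product. Let $w_i$ be the projection to $W$ of $T_i-\frac1q\sum_kT_k$. Then $\sum_iw_i=0$, and the $w_i$ satisfy \eqref{e_anti}. We have to show that $w=\sum_ie_i\otimes w_i\in\RR^q\otimes W$ is zero.

For $s=s_{ik}$, expanding both sides gives the first equality in
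\[\langle w,(1\otimes s)w\rangle-\langle w,(s\otimes s)w\rangle=\langle w_i-w_k,s(w_i-w_k)\rangle=-\|w_i-w_k\|^2.\]
The central element $\Omega=\sum_{i<k}s_{ik}$ acts on the irreducible representation of diagram $\nu$ by the scalar $c(\nu)$, the sum of the contents (column minus row) of the boxes of $\nu$. Also $\sum_{i<k}\|w_i-w_k\|^2=q\|w\|^2$. Summing over $i<k$, with $\Omega$ acting diagonally, we get
\[\langle w,\Omega w\rangle=(c(\mu)+q)\|w\|^2.\]

By the branching rule, each constituent $\nu$ of $\RR^q\otimes W$ is obtained from $\mu$ by removing a box and adding a box. If $\mu$ has $r$ rows, the removed box has content $\ge 1-r$ and the added one has content $\le\mu_1$. Thus $c(\nu)-c(\mu)\le\mu_1+r-1$. This is $<q$ because $\mu$ is not a hook. Hence $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t_alt}}

The idea is to use the doubly primed coordinates to eliminate all but two of the points $x_i$, and so to map $\cI$ to $Z_2$.

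\medskip

{\bf Two exterior algebras.} Let $\cM=\bigoplus_j\cM_j$ be the exterior algebra over $S$ of the free $S$-module $S[u]$, where $u\in\RR^3$. We identify $\cM_j$ with the alternating polynomials in $u_1,\dots,u_j$, through $f_1\wedge\dots\wedge f_j\mapsto\det(f_s(u_r))$. Let $\cN=\bigoplus_j\cN_j$ be the exterior algebra of the free $S$-module with basis $e_1,\dots,e_q$. Define an $S$-algebra homomorphism
\[\ev:\cM\to\cN,\qquad \ev(f)=\sum_if(y_i')e_i\quad(f\in S[u]).\]
Its kernel in $\cM_j$ is $Z_j$.

Let $\iota_i$ be the contraction of $\cM$ with evaluation at $y_i'$, so that $\iota_ih=h(y_i',\cdot,\dots,\cdot)$. We also write $\iota_i$ for the contraction of $\cN$ with $e_i^*$. The $\iota_i$ anticommute with each other and commute with $\ev$.

The group $\fS_q$ acts on $\cN$ by permuting the $y_i'$ and the $e_i$ simultaneously. We claim that every invariant is in the image of $\ev$. Indeed, let $\alpha^{(i)}$ stand for $f(y_i')$ or for $f(y_i')e_i$, with $f\in\RR[u]$. Invariants are spanned by sums
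\[\sum_{i_1,\dots,i_r\text{ distinct}}\alpha_1^{(i_1)}\cdots\alpha_r^{(i_r)}.\]
Such a sum equals $\prod_s\sum_i\alpha_s^{(i)}$, up to sums of the same form with fewer factors. Each $\sum_i\alpha^{(i)}$ lies in $S$ or equals $\ev(f)$. The claim follows by induction on $r$.

\medskip

{\bf A lift.} Let $E$ be the real exterior algebra on generators $\eta_1,\dots,\eta_{q-2}$, and put $\eta=\eta_1\cdots\eta_{q-2}$. Let the $b$-th coordinate of $y_i''$ act on $E\otimes\cM$ and on $E\otimes\cN$ by $\eta_b\otimes\iota_i$. These operators commute with each other and with $S$. So both spaces become $B$-modules, and $1\otimes\ev$ is $B$-linear. Define
\[\psi:B\to E\otimes\cN,\qquad \psi(R)=R\cdot(1\otimes e_1\wedge\dots\wedge e_q).\]

Let $\Delta(x)$ be an element of the basis of $\cA$, of bidegree $(a,b)$. Both $\Delta(y)$ and $e_1\wedge\dots\wedge e_q$ are alternating. So $\psi(\Delta(y))$ is an $\fS_q$-invariant element of $E_b\otimes\cN_{q-b}$, of degree $a$ in $y'$. By the claim, we can choose a preimage
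\[\Phi(\Delta)\in E_b\otimes\cM_{q-b}\]
under $1\otimes\ev$, homogeneous of degree $a$. (For $b>q-2$ it is zero.)

For some basis elements we make a specific choice. Let $f\in\RR[u]$. Expand $\Delta_f(y)$ along its first and last columns:
\[\Delta_f(y)=\sum_{i<k}\pm\big(f(y_k')-f(y_i')\big)\det(y_r'')_{r\ne i,k}.\]
The minor $\det(y''_r)_{r\neq i,k}$ acts as $\pm(q-2)!\,\eta\otimes\prod_{r\ne i,k}\iota_r$. Therefore
\[\psi(\Delta_f(y))=(q-2)!\,\eta\otimes\sum_{i<k}\varepsilon_{ik}\big(f(y_k')-f(y_i')\big)e_i\wedge e_k,\]
with signs $\varepsilon_{ik}$ independent of $f$. By $\fS_q$-invariance these signs are all equal. So $\psi(\Delta_f(y))=\kappa\,\eta\otimes\ev(1\wedge f)$, for a constant $\kappa\neq 0$. The $\Delta_f$, for $f$ a nonconstant monomial, are distinct basis elements up to sign. For them we choose
\begin{equation}\label{e_lift}
\Phi(\Delta_f)=\kappa\,\eta\otimes(1\wedge f).
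\end{equation}

Extend $\Phi$ to a $B$-linear map $\cA\to E\otimes\cM$. Then \eqref{e_lift} holds for all $f\in S[u]$; for $f=1$ both sides vanish. Moreover
\[(1\otimes\ev)\Phi(G)=\psi(G(y,y))\qquad(G\in\cA).\]
So if $G\in\cI$ has bidegree $(a,b)$, with $b\le q-2$, then $\Phi(G)$ lies in $E_b\otimes Z_{q-b}$ and has degree $a$.

\medskip

{\bf Conclusion.} For $G\in\cI$ of bidegree $(q,q-2)$, write $\Phi(G)=\kappa\,\eta\otimes h$. Then $h\in Z_2$ has degree $q$. Define
\[\ell(G)=\pi T_i(h),\]
which is independent of $i$ by Lemma \ref{l_hook}. Extend $\ell$ linearly to all elements of $\cA$ of this bidegree, and by zero on the other bidegrees.

If $G=G_T$, then $h=1\wedge p_T=p_T(u_2)-p_T(u_1)$ by \eqref{e_lift}. So $h(y_i',u)=p_T(u)$, and $\ell(G_T)=\pi T$.

The part of $\fm\cI$ of bidegree $(q,q-2)$ is spanned by products $G$ of a coordinate with a bihomogeneous element $G_1\in\cI$. There are two cases.
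\begin{enumerate}
\item The coordinate is a coordinate of some $y_i'$. Then $G_1$ has bidegree $(q-1,q-2)$. By Lemma \ref{l_degree}, $\Phi(G_1)=0$, so $h=0$.
\item The coordinate is a coordinate of some $y_i''$. Then $h=\iota_ih_1$ for some $h_1\in\cM_3$. So $h(y_i',u)=h_1(y_i',y_i',u)=0$, and $T_i(h)=0$ for this index $i$.
\end{enumerate}
In both cases $\ell(G)=0$.\qed

\section{Proof of the main theorems}\label{s_proof}

\subsection{The new invariant}

Let $q\ge 5$. Choose algebraically independent real numbers $\tau_1,\dots,\tau_{q+1}$, and complete them to a transcendence basis of $\RR$ over $\QQ$. The partial derivatives with respect to $\tau_1,\dots,\tau_{q+1}$ extend to commuting derivations of $\RR$. Taylor's formula then defines a ring homomorphism
\[\RR\to\RR[[t_1,\dots,t_{q+1}]],\qquad r\mapsto\widehat r,\]
with $\widehat r(0)=r$ and $\widehat{\tau_a}=\tau_a+t_a$. We view $t$ as a point of $\RR^3\times\RR^{q-2}$, and apply this homomorphism entrywise to vectors and matrices.

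For a subspace $U\subset\RR^3$, let $X(U)$ be the $\QQ$-vector space with basis the symbols $[v;f_1,\dots,f_q]$, where $v\in U\smallsetminus\{0\}$ and $f_s\in\RR$. Define
\[\rho:X(U)\to\Lambda^qU,\qquad [v;f_1,\dots,f_q]\mapsto f_1v\wedge\dots\wedge f_qv,\]
and let $X_0(U)$ be its kernel. We have $X(U)=\bigoplus_LX(L)$, and $X(L)$ maps onto $\Lambda^qL$. Hence $X_0(U)$ maps onto $\Rel_q(U)$, with kernel $\bigoplus_LX_0(L)$. It follows that
\begin{equation}\label{e_N}
N_q=X_0(\RR^3)\Big/\sum_PX_0(P).
\end{equation}

To a symbol, associate the $Y$-valued power series
\[\widehat v(y_1)\otimes\dots\otimes\widehat v(y_q)\,\det\big(\widehat{f_s}(x_i)\big)_{i,s}.\]
Extend this to a $\QQ$-linear map $z\mapsto\Gamma_z$ on $X(\RR^3)$. The bihomogeneous components of $\Gamma_z$ lie in $Y\otimes_\RR\cA$. With $\ell$ as in Theorem \ref{t_alt}, put
\[\lambda(z)=(\pi\otimes\ell)(\Gamma_z)\in Y\otimes_\RR Y^*=\End_\RR(Y).\]

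\begin{Lem}\label{l_equiv}
For $z\in X_0(\RR^3)$ and $g\in\GL_3(\RR)$, we have $\lambda(gz)=g^{\otimes q}\lambda(z)$. Moreover $\lambda$ vanishes on $X_0(P)$ for every plane $P$.
\end{Lem}

\begin{proof}
The series $\Gamma_z(y,y)$ is the image of $\rho(z)$ under the $\QQ$-linear map
\[v_1\wedge\dots\wedge v_q\mapsto\sum_{\sigma\in\fS_q}\operatorname{sgn}(\sigma)\,\widehat{v_{\sigma(1)}}(y_1)\otimes\dots\otimes\widehat{v_{\sigma(q)}}(y_q).\]
So for $z\in X_0(\RR^3)$, the components of $\Gamma_z$ lie in $Y\otimes\cI$. Now
\[\Gamma_{gz}=\big(\widehat g(y_1)\otimes\dots\otimes\widehat g(y_q)\big)\Gamma_z,\]
and this operator has constant term $g^{\otimes q}$. Thus the components of $\Gamma_{gz}-g^{\otimes q}\Gamma_z$ lie in $Y\otimes\fm\cI$. The first assertion follows, since $\ell$ kills $\fm\cI$ and $g^{\otimes q}$ commutes with $\pi$.

By the first assertion, it is enough to prove the second for $P=\RR^2\times\{0\}$. For $v\in P$ the last coordinate of $\widehat v$ is zero. So $\Gamma_z$ takes values in $P^{\otimes q}$ for $z\in X(P)$, and we conclude by \eqref{e_pi}.
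\end{proof}

\begin{Lem}\label{l_nonzero}
There exists $z\in X_0(\RR^3)$ with $\lambda(z)=\pi$.
\end{Lem}

\begin{proof}
Let $G\in Y\otimes\cA$ be the determinant whose $i$-th row is
\[\big(1,\ x_i'',\ (x_i'-y_1')\otimes\dots\otimes(x_i'-y_q')\big).\]
Its pairing with $T\in Y^*$ is $G_T$. So $G(y,y)=0$, and $(\pi\otimes\ell)(G)=\pi$ by Theorem \ref{t_alt}.

The polynomial $G$ has rational coefficients and is alternating in $x$. It is invariant when the $y_i$ and the tensor factors are permuted simultaneously. Over $\QQ$, symmetric tensors are spanned by $q$-th powers. Hence $G$ is a finite sum
\[G=\sum_nc_n\,v_n(y_1)\otimes\dots\otimes v_n(y_q)\,\det\big(f_{n,s}(x_i)\big)_{i,s},\]
with $c_n\in\QQ$, $v_n\in\QQ[t]^3\smallsetminus\{0\}$ and $f_{n,s}\in\QQ[t]$. Put
\[z=\sum_nc_n\,[v_n(\tau);f_{n,1}(\tau),\dots,f_{n,q}(\tau)].\]

The antisymmetrization of $\sum_nc_n\,f_{n,1}v_n\wedge\dots\wedge f_{n,q}v_n\in\Lambda^q(\QQ[t]^3)$ is $G(y,y)=0$. So this element is zero, and evaluating at $\tau$ gives $\rho(z)=0$.

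Finally, $\Gamma_z$ is obtained from $G$ by translating all points $x_i,y_i$ by $\tau$. This does not change the last column, and adds multiples of the first column to the middle ones. So $\Gamma_z=G$ and $\lambda(z)=\pi$.
\end{proof}

By \eqref{e_N} and Lemma \ref{l_equiv}, $\lambda$ is defined on $N_q$. By Lemmas \ref{l_equiv} and \ref{l_nonzero}, its image contains $r^q\pi$ for all real $r\ne 0$, and $\pi\neq 0$ in $\End_\RR(Y)$ by \eqref{e_pi}. So $N_q$ has continuum dimension over $\QQ$. Together with Proposition \ref{p_reduce}, this proves Theorem \ref{t_main}. Together with Lemma \ref{l_three}, it proves Theorem \ref{t_three}, except for its last assertion.

\begin{Rem}
The classes of Theorem \ref{t_main} also escape the maps $K_m(U)\to H_m(U;\RR)$ induced by Lebesgue measure on a face $U$. Indeed such a map is zero on classes of weight $\neq m+\dim U$, and the faces of dimension $2$ vanish.
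\end{Rem}

\subsection{Algebraic coordinates}

Let $k$ be a field algebraic over $\QQ$, and $V=k^3$. Lines and planes are now taken over $k$. Let $\omega$ be a $\QQ$-linear form on $\bigoplus_L\Lambda^qL$ that vanishes on $\Rel_q(P)$ for every plane $P$. We have to show that $\omega$ vanishes on $\Rel_q(V)$.

For $v\in V$ and $f=f_1\wedge\dots\wedge f_q\in\Lambda^qk$, put $\phi(v,f)=\omega(f_1v\wedge\dots\wedge f_qv)$. On each plane $P$, the form $\omega$ is induced by a linear form on $\Lambda^qP$. So $\phi(\cdot,f)$ is a homogeneous polynomial of degree $q$ on each plane. In particular, its $(q+1)$-th difference with any fixed step vanishes on $V$.

A function between $\QQ$-vector spaces with this last property is polynomial of degree $\le q$ (Fr\'echet, Mazur--Orlicz; see \cite{Djokovic}). Thus $\phi$ defines a linear form on $\mathrm{TS}^q(V)\otimes_\QQ\Lambda^qk$, where $\mathrm{TS}^q$ denotes symmetric tensors over $\QQ$.

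The algebra $A=\mathrm{TS}^q(k)$ is spanned by the $a^{\otimes q}$, and $\phi(av,f)=\phi(v,a^{\otimes q}f)$. So the form factors through $\mathrm{TS}^q(V)\otimes_A\Lambda^qk$. It remains to check that the multiplication map
\[\mathrm{TS}^q(V)\otimes_A\Lambda^qk\to\Lambda^qV\]
is injective; then $\omega$ is induced by a linear form on $\Lambda^qV$.

By taking direct limits we can suppose that $k$ is a number field. Extend scalars from $\QQ$ to $\CC$. Then $k$ becomes $\CC^\Sigma$, where $\Sigma$ is the set of its complex embeddings, and $V$ becomes $\bigoplus_{\sigma\in\Sigma}V_\sigma$. The algebra $A$ becomes the algebra of functions on the set of multisets of size $q$ in $\Sigma$. The module $\Lambda^qk$ has a one-dimensional component at each $q$-element subset $J\subset\Sigma$, and no other component. The component of $\mathrm{TS}^q(V)$ at $J$ is $\bigotimes_{\sigma\in J}V_\sigma$. It maps isomorphically onto the corresponding summand of $\Lambda^qV$, and these summands are independent. This completes the proof of Theorem \ref{t_three}.\qed

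\section{Shuffling without cutting}\label{s_jigsaw}

We recall the terminology of \cite{CL}. A partition $\cP$ of $[0,1\mathclose[^d$ into rectangles is {\bf setwise $\QQ$-free} if, in each direction, the set of side lengths of its members is linearly independent over $\QQ$. A {\bf restricted shuffle on $\cP$} interchanges the order of two members of $\cP$ sharing a whole facet. In a sequence of such shuffles, each one is performed on the partition produced by the previous ones.

\begin{proof}[Proof of Proposition \ref{p_jigsaw}]
Mackey \cite{Mackey} constructed a set $M$ of $256$ vectors in $(\ZZ/4\ZZ)^8$ such that any two of them differ in at least two coordinates, and differ by $2$ in at least one coordinate.

Fix an irrational $a\in\mathopen]0,1\mathclose[$, let $b=1-a$, and put
\[I_0=[0,a\mathclose[,\quad I_2=[a,1\mathclose[,\quad I_1=[0,b\mathclose[,\quad I_3=[b,1\mathclose[.\]
These four intervals are distinct. Two of them whose indices differ by $2$ are disjoint and have different lengths. Therefore the rectangles $I_{v_1}\times\dots\times I_{v_8}$, for $v\in M$, are pairwise disjoint, and each vector of side lengths in $\{a,b\}^8$ occurs exactly once. Their total volume is $1$, so they form a setwise $\QQ$-free partition $\cP$ of $[0,1\mathclose[^8$.

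Let $f\in\Rec_8$ translate each member of $\cP$ onto the member of the grid $\{I_0,I_2\}^8$ with the same side lengths. No two members of $\cP$ have the same projections in seven directions. So there is no restricted shuffle on $\cP$ at all, and $\cP$ is not the grid, whence $f\neq\mathrm{id}$. For $d>8$, multiply all rectangles by $[0,1\mathclose[^{d-8}$.
\end{proof}

\end{document}
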